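\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=14.5cm,totalheight=22.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmIp}{Theorem I'}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIIp}{Theorem II'}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

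\title[Alexandrov theorems in flat spacetimes]{A short proof of the Alexandrov theorems for polyhedral surfaces in flat (2+1)-spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fillastre and Prosanov proved that a flat metric with cone angles greater than $2\pi$ on a closed surface is induced on a unique convex polyhedral Cauchy surface in a flat spacetime with prescribed linear holonomy. We first give a short proof of this theorem. It rests on the observation that the Gauss map of such a surface is the unique minimizer of total variation among equivariant piecewise constant maps to the hyperbolic plane.

We then derive their simultaneous uniformization theorem for two flat metrics, including its transversality statement, from an integral formula of Blaschke type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main statements}

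The unit normals to the support planes of a convex polyhedron in $\R^3$ draw a cellulation on the sphere. Once its edges are weighted by the edge lengths of the polyhedron, this cellulation determines the induced metric on the boundary. By Alexandrov's theorem \cite{Ale}, every flat metric on the sphere with positive singular curvatures arises in this way, and essentially only once. This article concerns the higher genus versions of that theorem, due to F.~Fillastre and R.~Prosanov \cite{FP}. We keep their numbering of the statements.

Let $S$ be a closed connected oriented surface of genus $g>1$. Throughout, a \emph{flat metric} on $S$ is a Euclidean metric with finitely many cone points, \emph{all of angle greater than $2\pi$}. Let $h$ be a hyperbolic metric on $S$. A \emph{balanced cellulation} of $(S,h)$ is a decomposition into geodesic polygons with angles less than $\pi$, with weights $w_e>0$ on the edges, such that at each vertex the outgoing unit tangent vectors $U_e$ satisfy
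\begin{equation}\label{eq:balance}
\sum_e w_eU_e=0~.
\end{equation}
Each vertex then carries a convex Euclidean polygon with outward normals $U_e$ and side lengths $w_e$. These polygons glue to a flat metric on $S$, the \emph{dual metric}.

\begin{thmI}
For every flat metric $d$ and every hyperbolic metric $h$ on $S$, exactly one balanced cellulation of $(S,h)$ has dual metric isotopic to $d$.
\end{thmI}

The extrinsic version takes place in the flat globally hyperbolic maximal Cauchy compact (GHMC) spacetimes $\Omega^+(\rho,\tau)$ and $\Omega^-(\rho,\tau)$, respectively future- and past-complete. Here $\rho$ and $\tau$ are the linear and translation parts of the holonomy, see Section~\ref{sec:ghmc}.

\begin{thmIp}
Let $d$ be a flat metric and $\rho$ the holonomy of a hyperbolic metric on $S$. Up to marked isometry, exactly one spacetime $\Omega^+(\rho,\tau)$ contains a convex Cauchy polyhedron with boundary marked isometric to $d$. The polyhedron is unique as well.
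\end{thmIp}

Instead of the linear holonomy, one may prescribe a second metric.

\begin{thmIIp}
Let $d_+$ and $d_-$ be flat metrics on $S$. Up to marked isometry, there is exactly one pair $\Omega^+(\rho,\tau)$, $\Omega^-(\rho,\tau)$ containing convex Cauchy polyhedra with boundaries marked isometric to $d_+$ and $d_-$ respectively. The polyhedra are unique as well.
\end{thmIIp}

The class of $\tau$ in Theorem~I' is a tangent vector $X_d(\rho)$ to the Teichm\"uller space $\T$ of $S$. Theorem~II' has the following more precise form.

\begin{thmII}
For flat metrics $d_1$ and $d_2$ on $S$, the sections $X_{d_1}$ and $-X_{d_2}$ of $T\T$ are $C^1$. They meet at exactly one point, and do so transversely.
\end{thmII}

We prove all four statements, without assuming any result of \cite{FP}. Besides textbook material, we use Mess's description of the spacetimes, standard facts on $\T$ as a space of representations, and the connectedness of the space of flat metrics. These are stated in Section~\ref{sec:background}.

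\subsection{Sketch of the proof of Theorem I' and related results}

Fix $d$ and $\rho$. A \emph{step map} is a $\rho$-equivariant map $y$ from $\tilde S$ to $\Hy$ that is constant on each open triangle of the lift of some geodesic triangulation of $(S,d)$. The triangulation may have vertices other than the cone points, and values on the edges are ignored. The \emph{total variation} of $y$ is
\[\Var_d(y):=\sum_e l_e\,\dist(y_f,y_{f'})~.\]
The sum runs over the edges in $S$, $l_e$ is the length of $e$, and $f,f'$ are the triangles adjacent to a lift of $e$. Subdividing the triangulation does not change the sum.

\begin{theorem}\label{thm:min}
If the boundary of a convex Cauchy polyhedron in $\Omega^+(\rho,\tau)$ is marked isometric to $d$, then its Gauss map is the unique minimizer of $\Var_d$ among all step maps.
\end{theorem}

The proof needs only the convexity of the distance in $\Hy$ and the fact that the sides of a triangle add up to zero. The theorem gives the uniqueness in Theorem~I' at once. It also bounds the dihedral angles a priori, and existence then follows by Alexandrov's deformation method. Whether the solution minimizes a functional was left open in \cite{FP}.

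The proof in \cite{FP} is also by deformation, and has three long steps. Uniqueness comes from a covering argument involving configuration spaces and braid groups. Compactness comes from a study of diverging cocycles and of the cosmological time, based on \cite{Bon,BBZ}. Infinitesimal rigidity is a corrected and extended version of a theorem of I.~Iskhakov \cite{Isk}. Theorem~\ref{thm:min} removes the first step and reduces the second to plane trigonometry. We replace the third by one integration by parts on a graph. Two elementary arguments are adapted from \cite{FP} and proved again here: the differentiability of the induced metric (Lemma~\ref{lem:induced}), and the angle estimate in Section~\ref{sec:compact}, which is used there for Theorem~II.

Theorem~\ref{thm:min} has a smooth ancestor. The Gauss maps of smooth convex surfaces are the one-harmonic maps of S.~Trapani and G.~Valli \cite{TV}, and the smooth counterpart of $\Var_d$ is the $1$-Schatten energy of F.~Bonsante, G.~Mondello and J.-M.~Schlenker \cite{BMS}. For a fixed weighted graph, the use of convexity goes back to Y.~Colin de Verdi\`ere \cite{CdV}. The Fuchsian problem, where $\tau=0$ and $\rho$ is unknown, was solved in \cite{Fil}, and by a different variational method in \cite{Bru}. See \cite{Pro} for applications of the theorems above to anti-de Sitter geometry.

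\subsection{Sketch of the proof of Theorem II and related results}

Let $L_d(\rho)$ be the weighted length of the cellulation of Theorem~I. We identify the zeros of $X_{d_1}+X_{d_2}$ with the critical points of the proper function $L_{d_1}+L_{d_2}$. This strategy is that of \cite{FP}, of F.~Bonahon \cite{Bnh} for laminations, and of G.~Smith \cite{Smi} for smooth metrics.

In \cite{FP} the function $L_d$ is shown to be Weil--Petersson convex, by extending estimates of M.~Wolf \cite{Wol} and of T.~Kajigaya and R.~Tanaka \cite{KT}. Changes of combinatorics are controlled there by analyticity and the Schl\"afli formula. We neither use nor reprove this convexity. Since $L_d(\rho)$ is a minimum, its first derivative can be computed with the combinatorics frozen; compare \cite{Lam} for the energy of a fixed graph. The second derivative is needed only at critical points of $L_{d_1}+L_{d_2}$, where formula \eqref{eq:hess} writes it as a positive term plus a sum of squares. This formula is an equivariant polyhedral relative of the one by which W.~Blaschke proved the infinitesimal rigidity of ovaloids \cite{Bla}.

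\section{Background}\label{sec:background}

\subsection{Flat GHMC spacetimes}\label{sec:ghmc}

Minkowski space $\R^{2,1}$ carries the form $\la a,b\ra=-a_0b_0+a_1b_1+a_2b_2$ and the cross product defined by $\la a\times b,c\ra=\det(a,b,c)$. We regard $\Hy$ as the set of future unit timelike vectors, oriented so that $U\mapsto x\times U$ is the rotation by $\pi/2$ in $T_x\Hy=x^\perp$.

The holonomies $\rho:\pi_1S\to{\rm SO}_0(2,1)$ of hyperbolic metrics on $S$ are called \emph{Fuchsian}. They form a closed set of representations, whose quotient by conjugation is the connected manifold $\T$. A \emph{cocycle} is a map $\tau:\pi_1S\to\R^{2,1}$ for which $\rho_\tau(\gamma)q:=\rho(\gamma)q+\tau(\gamma)$ defines an action. Cocycles form a vector bundle of rank $6g-3$ over the Fuchsian representations. Conjugating $\rho_\tau$ by translations changes $\tau$ by coboundaries, and the quotient is denoted by $H^1(\rho)$. The velocity of a path $\rho_t$ is the cocycle $\xi$ given by
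\[\dot\rho(\gamma)q=\xi(\gamma)\times\rho(\gamma)q~,\]
and this identifies $T_\rho\T$ with $H^1(\rho)$. See \cite{Gol84,Gol88}.

We recall the following from \cite{Mes,Bon}. The spacetime $\Omega^+(\rho,\tau)$ is the quotient by $\rho_\tau$ of an invariant open convex set $\tilde\Omega^+(\rho,\tau)$, which is an intersection of open futures of lightlike planes. The support function $x\mapsto\sup\{\la q,x\ra: q\in\tilde\Omega^+\}$ is finite on $\Hy$. The quotient is foliated by compact Cauchy surfaces, the level sets of the cosmological time. One has $\tilde\Omega^-(\rho,\tau)=-\tilde\Omega^+(\rho,-\tau)$. Marked isometry classes of the spacetimes $\Omega^+$, or of the spacetimes $\Omega^-$, correspond to the points $(\rho,[\tau])$ of $T\T$.

A \emph{convex Cauchy polyhedron} in $\Omega^+$ is a closed set, bounded by a Cauchy surface, whose preimage in $\tilde\Omega^+$ is convex and is locally an intersection of closed futures of finitely many spacelike planes. In $\Omega^-$ one uses pasts instead.

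\subsection{Convex polyhedral surfaces and their Gauss images}\label{sec:gauss}

This section is a standard dictionary, cf.\ \cite{FV,FS}. Call $F:\tilde S\to\R^{2,1}$ \emph{piecewise isometric} for $d$ if it is continuous and maps each triangle of the lift of some geodesic triangulation of $(S,d)$ isometrically onto a spacelike affine triangle.

\begin{defi}
Let $\rho$ be Fuchsian. A \emph{$\rho$-realization} of $d$ is a piecewise isometric map $F$ that is $\rho_\tau$-equivariant for some cocycle $\tau$, and is a homeomorphism onto the graph of a convex function defined on the whole horizontal plane.
\end{defi}

\begin{lemma}\label{lem:local}
An equivariant piecewise isometric map $F$ is a realization if and only if
\begin{itemize}
\item[(a)] its vertical projection to the horizontal plane is a local homeomorphism;
\item[(b)] each triangle lies in the closed future of the planes of its three neighbors.
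\end{itemize}
\end{lemma}

\begin{proof}
Necessity is clear. Vertical projection does not shorten spacelike vectors, and $\tilde S$ is complete. So the local homeomorphism in (a) is a covering of the plane, hence a homeomorphism. The image of $F$ is thus the graph of a piecewise affine function. By (b) this function is convex on the lines avoiding the vertices, and by continuity on all lines.
\end{proof}

Condition (a) says that the projected triangles are coherently oriented and wind once around each vertex. It is therefore preserved by deformations and limits in which the triangles remain non-degenerate and spacelike. In particular (a), like (b), is invariant under ${\rm Isom}_0(\R^{2,1})$, and both need to be checked only on a fundamental domain.

Let $F$ be a realization and $K$ the convex set above its image. All support planes of $K$ are spacelike. Since $\rho$ acts freely on $\Hy$, a face of $K$ contains at most one triangle of each orbit, so the faces are compact convex polygons. The \emph{Gauss map} $N$ is the step map sending each face to its future unit normal.

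The normals to the support planes along an edge $e$ form a geodesic segment $e^*\subset\Hy$, whose length is the dihedral angle $\theta_e$. It leaves the normal of an adjacent face in the direction of the outward conormal of that face along $e$. The normals at a vertex $v$ form a compact convex polygon $v^*$, whose exterior angles are the face angles at $v$. The cone angle at $v$ is then $2\pi+\area(v^*)$. Hence the vertices of $K$ are exactly the images of the cone points, and we identify the two.

The polygons $v^*$ have disjoint interiors. They fit together along the segments $e^*$ and around the face normals, so their union is open. It is also closed, since they form finitely many $\rho$-orbits. Thus they tile $\Hy$. Orient $e^*$, let $U$ be its unit tangent vector at $x$, and let $v_+^*$ and $v_-^*$ be the cells on its left and right. The unit vector $\nu_e:=x\times U$ is constant along $e^*$. As $\la F(v),x\ra=\max_K\la\cdot,x\ra$ for $x\in v^*$, we have
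\begin{equation}\label{eq:edge}
F(v_+)-F(v_-)=l_e\nu_e~.
\end{equation}
The sides of a face add up to zero, so the weights $l_e$ satisfy \eqref{eq:balance}. We obtain a balanced cellulation of $(S,h)=\Hy/\rho$ with dual metric isotopic to $d$, the \emph{Gauss image} of $F$. Its \emph{total length} is
\[L(F):=\sum_e l_e\theta_e=\Var_d(N)~.\]

\begin{lemma}\label{lem:dictionary}
Every balanced cellulation with dual metric isotopic to $d$ is the Gauss image of a realization of $d$. The $\rho_\tau$-equivariant realizations of $d$ are exactly the equivariant lifts of the marked isometries from $(S,d)$ to boundaries of convex Cauchy polyhedra in $\Omega^+(\rho,\tau)$.
\end{lemma}

\begin{proof}
Lift the cellulation to $\Hy$ and take the weights as the $l_e$. By \eqref{eq:balance}, equations \eqref{eq:edge} can be solved for points $F(v)$, one per cell. The solution is unique up to translation, hence equivariant. Around each vertex of the cellulation these points span the corresponding polygon of the dual metric. Near $F(v)$ the polygons form the boundary of the convex cone dual to the cell $v^*$. So Lemma~\ref{lem:local} applies.

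The same lemma shows that the boundary of a convex Cauchy polyhedron gives a realization. Conversely, let $F$ be a realization, and let $s_K$, $s_\Omega$ be the support functions of $K$ and $\tilde\Omega^+(\rho,\tau)$. Their difference is continuous and invariant on $\Hy$, hence bounded there by some $c$. Let $q\in K$, $x\in\Hy$, let $z$ be future lightlike, and put $z_\e=z+\e x$. Then
\[\la q,z_\e\ra\le s_\Omega(z)+\e s_\Omega(x)+c\sqrt{-\la z_\e,z_\e\ra}~.\]
Letting $\e\to0^+$ gives $\la q,z\ra\le s_\Omega(z)$. The inequality is strict, as $K$ has no lightlike support plane. Thus $K\subset\tilde\Omega^+$. The quotient of $\partial K$ is compact and is crossed by every vertical line, so it separates the low levels of the cosmological time from the high ones. It is acausal, since $\partial K$ has slope less than $1$. Hence it is a Cauchy surface.
\end{proof}

From now on we work only with realizations.

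\subsection{The induced metric map}

Fix a set $V\subset S$ of $n\geq1$ points, with preimage $\tilde V\subset\tilde S$. Let $\M$ be the space of flat metrics whose set of cone points is $V$, up to isotopy relative to $V$. The edge lengths of geodesic triangulations with vertex set $V$ are charts that make $\M$ a smooth manifold of dimension $6g-6+3n$. By M.~Troyanov's theorem \cite{Tro86,Tro07}, the conformal structure, the cone angles and the area identify $\M$ with the product of the Teichm\"uller space of $(S,V)$, an open simplex and $\R_{>0}$. So $\M$ is connected.

Let $F$ be a $\rho$-realization of $d\in\M$. Fix $v_0\in\tilde V$, and lift a neighborhood of $\rho$ in $\T$ smoothly to representations. Let $\Pc$ be the manifold of pairs $(\rho',p)$, where $\rho'$ is in this neighborhood, $p:\tilde V\to\R^{2,1}$ is $\rho'_{\tau'}$-equivariant for some cocycle $\tau'$, and $p(v_0)=F(v_0)$. We abbreviate $(\rho',p)$ to $p$, and put $p_0=F|_{\tilde V}$. Note that
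\begin{equation}\label{eq:dim}
\dim\Pc=\dim\T+(6g-3)+3(n-1)=\dim\T+\dim\M~.
\end{equation}
A tangent vector $\dot p$ at $p_0$ is \emph{isometric} if it preserves to first order the Minkowski distance between any two corners of a face of $F$.

\begin{lemma}\label{lem:induced}
Every $p\in\Pc$ near $p_0$ is the restriction of a realization $F_p$ of a metric $\I(p)\in\M$, with $F_{p_0}=F$. The function $L(F_p)$ is continuous, the map $\I$ is $C^1$, and the vectors in the kernel of $d\I(p_0)$ are isometric.
\end{lemma}

\begin{proof}
There are finitely many invariant triangulations $T$ of the faces of $F$ by diagonals. For each of them, extend $p$ affinely over the triangles. For $p$ near $p_0$ this extension has spacelike triangles, satisfies (a), and is strictly convex along the edges of $F$. It induces a metric $\I_T(p)\in\M$, smooth in $p$. Choose $T$ so that, on one face from each orbit, it triangulates the lower boundary of the convex hull of the displaced corners. Then (b) also holds along the diagonals. This defines $F_p$ and $\I(p)$. As there are finitely many $T$, $L(F_p)$ is continuous at $p_0$.

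Let $v,v'$ be corners of a face $Q$. For every $T$, the length of the side or diagonal $vv'$ in the metric $\I_T(p)$ is
\[|p(v)-p(v')|+O(\|p-p_0\|^2)~.\]
Indeed, there is no error when the displaced corners are coplanar, and projecting them orthogonally to the plane of $Q$ changes their mutual distances only to second order. So all the $\I_T$ have the same value and differential at $p_0$. Hence $\I$ is differentiable at $p_0$, and the claim on the kernel follows.

The same argument applied to $F_p$ shows that $d\I(p)$ exists and is one of the $d\I_T(p)$. So $d\I$ is continuous at $p_0$. Finally, any nearby point can play the role of $p_0$.
\end{proof}

\section{Proof of Theorem I'}

\subsection{The minimizing property of the Gauss map}

Recall that the distance between two constant speed geodesics of $\Hy$ is a convex function of time. If it is affine on an interval, then the two geodesics lie on a common line.

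\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $F$ be a $\rho$-realization of $d$ with Gauss map $N$, and let $y$ be a step map. Take a triangulation adapted to both $N$ and $y$. For a triangle $f$, let $y_f(t)$, $t\in[0,1]$, be the geodesic from $N_f$ to $y_f$, and let $Z_f\in N_f^\perp$ be its initial velocity. For a side $e$ of $f$, let $n_{f,e}\in N_f^\perp$ be the outward unit conormal of $F(f)$ along $e$. If $f'$ is the triangle across $e$, then
\begin{equation}\label{eq:first}
\frac{d}{dt}\Big|_{0^+}\dist(y_f(t),y_{f'}(t))\ \ge\ -\la Z_f,n_{f,e}\ra-\la Z_{f'},n_{f',e}\ra~.
\end{equation}
Indeed, if $N_f\ne N_{f'}$, the segment joining them leaves its endpoints in the directions $n_{f,e}$ and $n_{f',e}$, and equality holds by the first variation formula. If $N_f=N_{f'}$, the left-hand side is $|Z_{f'}-Z_f|$ and the right-hand side is $\la Z_{f'}-Z_f,n_{f,e}\ra$.

Multiply \eqref{eq:first} by $l_e$ and sum over the edges. The right-hand sides cancel, since $\sum_{e\subset f}l_en_{f,e}=0$ for every triangle. So the convex function $\Var_d(y(t))$ has non-negative right derivative at $0$, and $\Var_d(y)\ge\Var_d(N)$.

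Suppose that equality holds. Then $\Var_d(y(t))$ is constant. So each distance in \eqref{eq:first} is affine in $t$, the two geodesics lie on a common line, and \eqref{eq:first} is an equality. We claim that $Z_f$ is a multiple of $n_{f,e}$ whenever $(N_f,Z_f)\ne(N_{f'},Z_{f'})$. If $N_f\ne N_{f'}$, the common line has direction $n_{f,e}$ at $N_f$. Otherwise it has direction $Z_{f'}-Z_f$, which is a multiple of $n_{f,e}$ by the equality in \eqref{eq:first}. This proves the claim.

Now fix $f$ and consider all triangles with the same pair $(N_f,Z_f)$. They lie in one face of $F$, so they form a compact planar polygonal region. By the claim, $Z_f$ is orthogonal to all its boundary edges, and these are not all parallel. Hence $Z_f=0$, and $y=N$.
\end{proof}

\begin{cor}\label{cor:unique}
Two $\rho$-realizations of $d$ differ by a translation.
\end{cor}

\begin{proof}
They have the same Gauss map, hence the same edges and the same cells $v^*$. By \eqref{eq:edge} they have the same edge vectors.
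\end{proof}

\subsection{The deformation argument}

The next two statements are proved in Sections~\ref{sec:rigid} and~\ref{sec:compact}.

\begin{prop}\label{prop:rigid}
For any realization $F$, the map $(\rho',p)\mapsto(\rho',\I(p))$ from $\Pc$ to $\T\times\M$ is a local $C^1$-diffeomorphism at $p_0$.
\end{prop}

\begin{prop}\label{prop:compact}
Let $d_k\to d$ in $\M$, and let $F_k$ be $\rho_k$-realizations of $d_k$ with $L(F_k)$ bounded. Then a subsequence of $\rho_k$ converges in $\T$ to some $\rho$, and $d$ has a $\rho$-realization.
\end{prop}

\begin{proof}[Proof of Theorems I and I']
Let $\rho$ be the holonomy of $h$, and let $\mathcal R\subset\M$ be the set of metrics that have a $\rho$-realization. It is open by Proposition~\ref{prop:rigid}.

It is closed. Indeed, let $d_k\to d$, with $\rho$-realizations $F_k$. Fix a geodesic triangulation of $d$ with vertex set $V$, and a step map $y$ constant on its triangles. For large $k$ we may take this triangulation to be geodesic for $d_k$. By Theorem~\ref{thm:min},
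\[L(F_k)\le\Var_{d_k}(y)\longrightarrow\Var_d(y)~,\]
so Proposition~\ref{prop:compact} applies.

It is non-empty. Use $h$ to view $\tilde V$ as a subset of $\Hy\subset\R^{2,1}$, and take its Voronoi cellulation. If an edge separates the cells of $v_+$ and $v_-$, then $v_+-v_-=w_e\nu_e$ with $w_e>0$. These vectors add up to zero around each vertex, so the weights $w_e$ are balanced. The dual metric has one cone point per cell, and lies in $\mathcal R$ by Lemma~\ref{lem:dictionary}.

As $\M$ is connected, $\mathcal R=\M$. By Corollary~\ref{cor:unique}, the Gauss image and the class of $\tau$ are determined by $d$ and $\rho$. For a given cocycle $\tau$ the realization itself is unique, because $\rho$ fixes no non-zero vector. Lemma~\ref{lem:dictionary} turns these statements into Theorems~I and~I'.
\end{proof}

\subsection{Infinitesimal rigidity}\label{sec:rigid}

Let $F$ be a realization. Consider a function $u$ on the union of the segments $e^*$, smooth on each of them, and denote arc length derivatives by primes. We call $u$ \emph{balanced} if it is continuous and $\sum_e l_eu'_e=0$ at each vertex, the derivatives being taken in the outgoing directions. If $u$ is balanced and $\rho$-invariant, the boundary terms cancel in an integration by parts on the quotient graph, so
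\begin{equation}\label{eq:parts}
\sum_e l_e\int_{e^*}u\,(u-u'')=\sum_e l_e\int_{e^*}\big(u^2+u'^2\big)~.
\end{equation}

\begin{lemma}\label{lem:u}
Let $\dot p$ be isometric, and put $\dot\nu_e:=(\dot p(v_+)-\dot p(v_-))/l_e$. The function $u$ equal to $\la\dot\nu_e,U\ra$ on $e^*$ is balanced, and at every $x\in e^*$
\[u''=u~,\qquad \dot\nu_e=uU-u'x~.\]
\end{lemma}

\begin{proof}
Reversing $e^*$ changes the signs of both $\dot\nu_e$ and $U$, so $u$ is well defined on $e^*$. From $x'=U$ and $U'=x$ we get $u'=\la\dot\nu_e,x\ra$ and $u''=u$. The length of $e$ is stationary, so $\dot\nu_e$ is orthogonal to $\nu_e$. This gives $\dot\nu_e=uU-u'x$.

Let $x$ be the normal of a face, and orient the segments at $x$ outwards. The sum $\sum l_e\dot\nu_e$ over the sides of the face telescopes to zero. Its product with $x$ gives $\sum l_eu_e'=0$. The angle between two consecutive sides $e_1,e_2$ is stationary, so at $x$
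\[0=\la\dot\nu_1,\nu_2\ra+\la\nu_1,\dot\nu_2\ra=(u_2-u_1)\det(x,U_1,U_2)~.\]
The determinant is non-zero, so $u$ is continuous at $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
A vector in the kernel of the differential is isometric and has $\dot\rho=0$. Its function $u$ is therefore $\rho$-invariant. Since $u''=u$, \eqref{eq:parts} gives $u=0$. So all $\dot\nu_e$ vanish, and $\dot p$ is constant, equal to $\dot p(v_0)=0$. We conclude by \eqref{eq:dim} and the Inverse Function Theorem.
\end{proof}

\subsection{Compactness}\label{sec:compact}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
Using a chart of $\M$, represent the $d_k$ so that the identity $(S,d_k)\to(S,d)$ has bi-Lipschitz constant tending to $1$. All constants below are independent of $k$.

The geodesic arcs joining cone points have length at least some $\delta>0$. Hence $\sum_e\theta_e\le L(F_k)/\delta$, and the cells $v^*$ have diameter at most some $D$. Their areas are the cone angles minus $2\pi$, so they are bounded away from zero. A cell with an angle $\alpha$ lies in a sector of area $\alpha(\cosh D-1)$. So the angles of the cells are at least some $\e>0$, and the face angles of $F_k$ are at most $\pi-\e$.

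Triangulate the faces of $F_k$ by diagonals. In each triangle the largest angle $\beta$ lies in $[\pi/3,\pi-\e]$, and the sides $a,b\ge\delta$ adjacent to it satisfy $ab\sin\beta\le2\area(d_k)$. So the triangles range over a compact family of non-degenerate Euclidean triangles. Their number is fixed. Passing to a subsequence, the triangulations are thus the images of one triangulated surface under uniformly bi-Lipschitz homeomorphisms, affine on each triangle. By Arzel\`a--Ascoli we may assume that these homeomorphisms converge and are all homotopic. The limit is a geodesic triangulation of $(S,d)$.

Compose the $F_k$ with elements of ${\rm Isom}_0(\R^{2,1})$ so that they converge on one triangle. The dihedral angles are bounded, so we may assume that they converge. Then the $F_k$ converge, triangle after triangle, to a piecewise isometric map $F$ for $d$, which satisfies (a) and (b). An element of ${\rm Isom}_0(\R^{2,1})$ is determined continuously by its effect on a spacelike triangle, so the holonomies converge and $F$ is equivariant. Its linear holonomy is a limit of Fuchsian representations, hence Fuchsian. By Lemma~\ref{lem:local}, $F$ is a realization.
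\end{proof}

\section{Proof of Theorem II}

\subsection{The vector field and the total length function}

For a flat metric $d$ and $\rho\in\T$, let $F$ be a $\rho$-realization of $d$, with cocycle $\tau$. Put
\[X_d(\rho):=[\tau]\in T_\rho\T~,\qquad L_d(\rho):=L(F)~.\]
By Proposition~\ref{prop:rigid} and Corollary~\ref{cor:unique}, the vertices and the cocycle of $F$ can locally be chosen to be $C^1$ functions of $\rho$. So $X_d$ is $C^1$. By Lemma~\ref{lem:induced}, the velocity of the vertices along any path in $\T$ is isometric, and $L_d$ is continuous. By Proposition~\ref{prop:compact}, the sublevel sets of $L_d$ are compact.

\subsection{Pairing of cocycles}

Let $\xi,\sigma$ be cocycles. Using a partition of unity, choose smooth maps $Y,W:\Hy\to\R^{2,1}$ that are respectively $\rho_\xi$- and $\rho_\sigma$-equivariant. The $2$-form
\[\la dY\wedge dW\ra(a,b):=\la dY(a),dW(b)\ra-\la dY(b),dW(a)\ra\]
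descends to $S=\Hy/\rho$. Its integral $\omega(\xi,\sigma)$ is the cup product on $H^1(\rho)$. It depends smoothly on $\rho$ and is non-degenerate by Poincar\'e duality. Up to a constant factor it is the Weil--Petersson symplectic form \cite{Gol84}.

Suppose now that $W$ is only smooth on each closed cell of an invariant geodesic cellulation, with values $W_+$ and $W_-$ on the left and right of an oriented edge. Then
\begin{equation}\label{eq:pairing}
\omega(\xi,\sigma)=\sum_{\text{cells}}\int\la dY\wedge dW\ra+\sum_{\text{edges}}\int\la W_+-W_-,dY\ra~,
\end{equation}
with sums over the cells and edges in $S$. To see this, take a smooth $\rho_\sigma$-equivariant map $W_0$ and apply Stokes' theorem on each cell to the invariant $1$-form $\la W-W_0,dY\ra$.

We will use a well-known choice of $Y$, see e.g.\ \cite{BS}.

\begin{lemma}\label{lem:phi}
For every cocycle $\xi$ there is a smooth function $\phi$ on $\Hy$ such that $Y(x):=\nabla\phi(x)-\phi(x)x$ is $\rho_\xi$-equivariant and $dY$ is a symmetric traceless endomorphism of $T\Hy$.
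\end{lemma}

\begin{proof}
For any $\phi$ one has $dY=\nabla^2\phi-\phi\,{\rm Id}$. For a linear function $\phi=\la q,\cdot\ra$ one has $Y=q$, hence $(\Delta-2)\phi=0$. Take a smooth $\rho_\xi$-equivariant map $Y_0$ and put $\phi_0(x)=\la Y_0(x),x\ra$. Then $\phi_0-\phi_0\circ\rho(\gamma)^{-1}=\la\xi(\gamma),\cdot\ra$, so $(\Delta-2)\phi_0$ is invariant. Since $\Delta-2$ is invertible on $C^\infty(S)$, there is an invariant $\phi_1$ with $(\Delta-2)\phi_1=(\Delta-2)\phi_0$. Take $\phi=\phi_0-\phi_1$.
\end{proof}

\subsection{First derivative}

\begin{prop}\label{prop:gradient}
We have $dL_d=\omega(\,\cdot\,,X_d)$. In particular, $L_d$ is $C^2$.
\end{prop}

\begin{proof}
Let $\rho_t$ be a smooth path with velocity $\xi_t$, let $F$ be a $\rho_0$-realization of $d$, and let $Y$ be a smooth equivariant map for the cocycle $\xi_0$. Choose one face from each orbit and move its normal $x$ with initial velocity $Y(x)\times x$. Extend this motion $\rho_t$-equivariantly to step maps $y_t$, constant on the faces of $F$. By the equivariance of $Y$, the formula for the initial velocity then holds for all faces. Since $\la Y\times x,U\ra=\la Y,\nu_e\ra$, the first variation formula gives
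\[\frac{d}{dt}\Big|_{0}\Var_d(y_t)=\sum_e\int_{e^*}\la l_e\nu_e,dY\ra=\omega(\xi_0,X_d(\rho_0))~.\]
The last equality is \eqref{eq:pairing} for the map equal to $F(v)$ on $v^*$, whose jumps are given by \eqref{eq:edge}.

By Theorem~\ref{thm:min}, $L_d(\rho_t)\le\Var_d(y_t)$, with equality at $t=0$. The same argument applies at any time. So the continuous function
\[G(t):=L_d(\rho_t)-\int_0^t\omega(\xi_r,X_d(\rho_r))\,dr\]
satisfies $G(t+\e)\le G(t)+o(|\e|)$ at every $t$, for both signs of $\e$. It is thus both non-increasing and non-decreasing, hence constant.
\end{proof}

\subsection{Second derivative at a critical point}

\begin{prop}\label{prop:hess}
The Hessian of $L_{d_1}+L_{d_2}$ is positive definite at every critical point.
\end{prop}

\begin{proof}
Let $\rho$ be a critical point, and let $F_1,F_2$ be $\rho$-realizations of $d_1,d_2$. By Proposition~\ref{prop:gradient}, we can translate $F_2$ so that their cocycles satisfy $\tau_1+\tau_2=0$. Let $P_i:\Hy\to\R^{2,1}$ be equal to $F_i(v)$ on the cell $v^*$ of the Gauss image of $F_i$. Then $P:=P_1+P_2$ is $\rho$-equivariant. The function
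\[s(x):=\la P(x),x\ra=\max_{v_1,v_2}\la F_1(v_1)+F_2(v_2),x\ra\]
is continuous and invariant.

\emph{The function $s$ is negative.} Let it attain its maximum $m$ at $\bar x$, and let $q=F_1(v_1)+F_2(v_2)$ satisfy $\la q,\bar x\ra=m$. As $\la q,\cdot\ra\le s\le m$, the point $\bar x$ is critical for $\la q,\cdot\ra$ on $\Hy$. So $q=-m\bar x$, and
\[m\cosh\dist(\bar x,\cdot)\le s\le m~.\]
Hence $m\le0$. If $m=0$, then $s=0$ and so $P=0$. This is impossible, because by \eqref{eq:edge} the jumps of $P_1$ and $P_2$ cannot cancel.

\emph{The Hessian is a pairing.} Let $\rho_t$ be a smooth path through $\rho$ with velocity $\xi_t$, where $\xi:=\xi_0$ is non-zero in $H^1(\rho)$. Extend $F_i$ to $\rho_t$-realizations of $d_i$ whose vertices and cocycles $\tau_{i,t}$ are $C^1$ in $t$. Then $(\tau_{1,t}+\tau_{2,t})/t$ converges to a $\rho$-cocycle $\sigma$ as $t\to0$. By Proposition~\ref{prop:gradient},
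\[\Hess(L_{d_1}+L_{d_2})(\xi,\xi)=\lim_{t\to0}\frac1t\,\omega(\xi_t,\tau_{1,t}+\tau_{2,t})=\omega(\xi,\sigma)~.\]
Keep the cells $v^*$ of time $0$. Let $\dot P_i$ be equal on $v^*$ to the velocity of $F_i(v)$, and put $\dot P=\dot P_1+\dot P_2$. Differentiating the equivariance of the two realizations and adding, we get
\[\dot P(\rho(\gamma)x)=\rho(\gamma)\dot P(x)+\xi(\gamma)\times\rho(\gamma)P(x)+\sigma(\gamma)~.\]
Take $\phi$ and $Y$ from Lemma~\ref{lem:phi}. It follows that
\[W:=\dot P-Y\times P\]
is $\rho_\sigma$-equivariant. We compute $\omega(\xi,\sigma)$ by applying \eqref{eq:pairing} to $W$ on the overlay of the two Gauss images.

\emph{The cells.} There $P$ and $\dot P$ are constant, so $dW=-dY\times P$. The vector $P+sx$ is tangent to $\Hy$ at $x$. So for a positive orthonormal basis $a,b$ of $T_x\Hy$,
\[\la dY\wedge dW\ra(a,b)=-2\det\big(P,dY(a),dY(b)\big)=2s\det(dY)~.\]

\emph{The edges.} The jump of $W$ is the sum of the jumps of the two maps $\dot P_i-Y\times P_i$. Across a segment $e^*$ of the $i$-th Gauss image, the $i$-th map jumps by $l_e(\dot\nu_e-Y\times\nu_e)$. This vector is $\rho$-equivariant, since $\dot\nu_{\gamma e}=\rho(\gamma)\dot\nu_e+\xi(\gamma)\times\nu_{\gamma e}$. From $x\times\nu_e=-U$ and $U\times\nu_e=-x$ we get $Y\times\nu_e=\phi U-\phi'x$. Let $u_i$ be the function given by Lemma~\ref{lem:u}, and put $\psi_i=u_i-\phi$. Then
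\[\dot\nu_e-Y\times\nu_e=\psi_iU-\psi_i'x~.\]
In particular $\psi_i$ is invariant. It is balanced, because $u_i$ is, and so is any smooth function on $\Hy$ by \eqref{eq:balance}. As $u_i''=u_i$,
\[\la\dot\nu_e-Y\times\nu_e,dY(U)\ra=\psi_i\,(\phi''-\phi)=\psi_i\,(\psi_i-\psi_i'')~.\]

Now \eqref{eq:pairing} and \eqref{eq:parts} give
\begin{equation}\label{eq:hess}
\Hess(L_{d_1}+L_{d_2})(\xi,\xi)=2\int_S s\det(dY)+\sum_{i=1,2}\ \sum_{e\in E_i}l_e\int_{e^*}\big(\psi_i^2+\psi_i'^2\big)~,
\end{equation}
where $E_i$ is the set of orbits of edges of $F_i$. Since $dY$ is symmetric and traceless, $2\det(dY)=-\|dY\|^2$. The map $Y$ is not constant, because $\xi$ is not a coboundary. As $s<0$, the first term is positive.
\end{proof}

\subsection{Proof of Theorems II and II'}

The function $L_{d_1}+L_{d_2}$ is $C^2$ and has compact sublevel sets. Consider its downward gradient flow for any smooth Riemannian metric on $\T$. Each trajectory exists for all positive times and accumulates at a critical point. By Proposition~\ref{prop:hess} this point is a non-degenerate local minimum, so the trajectory converges to it, and its basin of attraction is open. The basins partition the connected space $\T$, so there is exactly one critical point.

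By Proposition~\ref{prop:gradient}, this point is the only zero of $X_{d_1}+X_{d_2}$. The zero is non-degenerate because the Hessian is, which means that $X_{d_1}$ and $-X_{d_2}$ meet transversely. This proves Theorem~II.

Finally, $\tilde\Omega^-(\rho,\tau)=-\tilde\Omega^+(\rho,-\tau)$. So, by Theorem~I', the spacetimes $\Omega^\pm(\rho,\tau)$ contain polyhedra with boundary metrics $d_\pm$ if and only if $[\tau]=X_{d_+}(\rho)=-X_{d_-}(\rho)$, and the polyhedra are then unique. Theorem~II' follows. \qed

\end{document}
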